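\documentclass[aps,prl,preprint]{revtex4-2}
\usepackage{amsmath,amssymb}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\db}{\bar\partial}
\begin{document}

\title{State Counting and Statistical Distribution for Non-Abelian Anyons}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We extend Haldane--Wu statistics to anyons with non-Abelian braiding. For any anyon model whose exchange phases, taken in $[0,2\pi)$, differ by less than $\pi$, the states of the lowest Landau level are counted exactly by a nearest-neighbor exclusion rule built from fusion rules and topological spins. For all other models the rule gives upper and lower bounds. The resulting distribution has Wu's form, with an exclusion parameter that depends on the density. When the phases also lie in $[0,\pi]$, we prove that it governs the unprojected gas at low temperature, with the thermodynamic limit taken first. Ising, Fibonacci and symplectic anyons are treated as examples.
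\end{abstract}
\maketitle

Quantum statistics has two meanings: how a wave function responds to the exchange of particles, and how many states the particles can occupy. Thermodynamics depends on the second, while a microscopic theory of anyons supplies the first. For Abelian anyons in the lowest Landau level (LLL) the connection is known. An exchange phase $e^{i\pi\alpha}$ leads to Haldane's exclusion principle \cite{Haldane} with parameter $\alpha$, and to the distribution of Wu, Isakov, and Dasni\`eres de Veigy and Ouvry \cite{Wu,Isakov,DO}; see also \cite{LiOuvry}.

Less is known for non-Abelian anyons. For Chern--Simons particles with an untruncated isospin space, the LLL virial coefficients do not depend on the non-Abelian coupling \cite{ILO}. Nontrivial distributions have been extracted from the spectra of particular conformal field theories, by means of fusion-path bases and transfer matrices \cite{BLS,Schoutens,FS,BS,GS}. Related bases occur for Cherednik algebras \cite{Suzuki}. These constructions use algebraic structures special to each family of models. To our knowledge, no counting rule has been derived from braiding alone, nor has the LLL projection been justified for a non-Abelian gas of positive density. We do both here, under the conditions in statements (I)--(III) below.

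Recall that $N$ Abelian anyons sharing $G+1$ one-particle states have the statistical weight \cite{Wu}
\begin{equation}
W=\binom{G+N-\alpha(N-1)}{N}.
\label{wu}
\end{equation}
To generalize it we start from an anyon model, that is, a unitary braided fusion category \cite{Kitaev}. It has finitely many charges $\lambda$, with quantum dimensions $d_\lambda$ and topological spins $h_\lambda$. All particles carry the same charge $X$, and $d=d_X$. The \emph{fusion graph} has one edge $\lambda\to\lambda'$ for each occurrence of $\lambda'$ in $\lambda\times X$. We keep only the charges that occur in powers of $X$. They are closed under conjugation, so the graph is strongly connected.

The fusion space $V_N$ has an orthonormal basis of paths $1=\lambda_0\to\lambda_1\to\dots\to\lambda_N$, and $\dim V_N\le d^N$. A counterclockwise exchange acts by the braiding of the model times an arbitrary Abelian factor $e^{i\pi\alpha}$. We write its eigenvalues as $e^{i\pi\alpha_c}$, with $0\le\alpha_c<2$, and put
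\begin{equation}
a=\min_c\alpha_c,\qquad b=\max_c\alpha_c .
\end{equation}
By the ribbon identity, carrying particle $j$ around the first $j-1$ particles multiplies a path by $e^{2\pi i x_j}$, where
\begin{equation}
x_j\equiv h_{\lambda_j}-h_{\lambda_{j-1}}-h_X+(j-1)\alpha \pmod 1 .
\label{class}
\end{equation}

We measure lengths in magnetic lengths and energies in $\hbar\omega_c$. A wave function is $\psi=f\,e^{-\sum|z_j|^2/4}$, where $f$ is a multivalued $V_N$-valued function of $N$ distinct points with the above monodromy. The kinetic energy is $K=H+N/2$, with
\begin{equation}
\langle\psi,H\psi\rangle=2\sum_j\int\|\db_jf\|^2e^{-\sum|z_k|^2/2}.
\label{H}
\end{equation}
Hamiltonians are Friedrichs extensions from smooth functions supported away from collisions and walls. The LLL states with flux $G\ge0$ are the holomorphic $f$ such that
\begin{equation}
\|f\|\le {\rm const}\,\prod_j(1+|z_j|)^G .
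\label{growth}
\end{equation}
Let $W_N(G)$ be the dimension of this space. For Abelian anyons $f$ is $\Delta^\alpha$ times a symmetric polynomial, with $\Delta=\prod_{i<j}(z_j-z_i)$. This gives (\ref{wu}) when $G-\alpha(N-1)$ is a nonnegative integer.

By a \emph{pattern} we mean a fusion path together with real numbers $x_1,\dots,x_N$ that satisfy (\ref{class}), $x_1\ge0$ and $x_N\le G$. The counting rule is as follows.

\medskip\noindent
(I) \emph{For every anyon model and all $N$ and $G$,}
\begin{equation}
\#\{\text{patterns with all }x_{j+1}-x_j>b-1\}\le W_N(G)\le
\#\{\text{patterns with all }x_{j+1}-x_j\ge a\}.
\label{count}
\end{equation}
\emph{In particular, if $b-a<1$, both inequalities are equalities.}
\medskip

The last assertion follows from the first, because for $b-a<1$ the left set contains the right one. The condition is sharp. For $N=2$ the states in channel $c$ are $(z_2-z_1)^{\alpha_c}$ times symmetric polynomials, and correspond to $x_2-x_1\ge\alpha_c$. If $b\ge a+1$, the right side of (\ref{count}) therefore overcounts for large $G$.

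The proof needs two facts from complex analysis. For later use we allow $n$ moving anyons $z_j$ and $m$ static ones $y_k$, with fusion space $V_{m+n}$.

The first fact is a maximum principle. Near a collision of exactly two moving particles, a holomorphic $f$ splits into orthogonal components, each equal to $(z_i-z_j)^{\alpha_c}$ times a Laurent series in $(z_i-z_j)^2$. Near $z_j=y_k$ or $z_j=\infty$ there is a similar expansion, with powers in finitely many classes modulo $1$. Call $f$ \emph{regular} if no negative power occurs at any such collision.

Since the monodromy is unitary, $\log\|f\|$ is single-valued, symmetric and plurisubharmonic. For regular $f$ it is bounded above near simple collisions, so it extends across them. It then extends across the multiple collisions, which have complex codimension at least two \cite{GR}. Suppose also that $f=O(|z_j|^G)$ in each variable separately. Applying the maximum principle on $|z_j|\ge1$ to one variable after another gives
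\begin{equation}
\|f(z)\|\le\prod_j\max(1,|z_j|)^G\sup_{|z'_k|\le1}\|f(z')\| .
\label{max}
\end{equation}
Thus (\ref{growth}) is equivalent to regularity together with separate growth of order at most $G$. If $G<0$, Liouville's theorem forces $f=0$.

The second fact is H\"ormander's estimate, in its form for Hermitian bundles \cite{Hormander}. Let $U$ be the plane with finitely many points removed, and let $\varphi$ be smooth on $U$ with $\partial\db\varphi>0$. The space of $n$ distinct ordered points of $U$ is Stein. For any flat unitary bundle on it, and any smooth compactly supported section $g$,
\begin{equation}
\int\|g-\Pi g\|^2e^{-\sum\varphi(z_k)}\le
\sum_j\int\frac{\|\db_jg\|^2}{\partial\db\varphi(z_j)}\,e^{-\sum\varphi(z_k)} .
\label{horm}
\end{equation}
Here $\Pi$ is the orthogonal projection onto square-integrable holomorphic sections. It commutes with permutations, so (\ref{horm}) applies to identical particles. Scalar versions have recently been used for Coulomb gases \cite{Coulomb}.

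We first prove the upper bound in (\ref{count}), in a form that includes static anyons: \emph{the holomorphic $f$ obeying (\ref{growth}) span at most $P_{n,m}(G)$ dimensions.} Here $P_{n,m}(G)$ counts paths of length $m+n$ together with numbers $x_{m+1}\ge0,\dots,x_{m+n}\le G$ that satisfy (\ref{class}) and have successive differences at least $a$.

Divide $f$ by $\Delta^a$, formed from the moving particles only. The quotient is still regular. The division replaces $G$ by $G'=G-a(n-1)$ and $x_{m+j}$ by $x'_j=x_{m+j}-a(j-1)$, so the conditions to be obtained are
\begin{equation}
0\le x'_1\le\dots\le x'_n\le G' .
\label{ordered}
\end{equation}
Denote the quotient again by $f$, and assume $f\neq0$. Let $F(t)$ be the maximum of $\log\|f\|$ on the torus $|z_j|=e^{t_j}$. Plurisubharmonicity makes $F$ convex on all of $\mathbb R^n$. Hence $F_\infty(\xi)=\lim_{\tau\to\infty}F(\tau\xi)/\tau$ is convex and symmetric, and (\ref{max}) gives
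\begin{equation}
F_\infty(\xi)\le G'\sum_j\max(\xi_j,0).
\label{rec}
\end{equation}

Choose $\rho$ larger than all $|y_k|$. The region $\rho<|z_1|<\dots<|z_n|$ contains no collisions, and its monodromy is diagonal in the path basis. There $f$ has an absolutely convergent expansion $\sum_{x'}z^{x'}v_{x'}$, where $v_{x'}$ lies in the span of the paths compatible with $x'$.

Cauchy's inequality gives $x'\cdot\xi\le F_\infty(\xi)$ for every exponent that occurs and every $\xi$ in the cone $0<\xi_1<\dots<\xi_n$. As the cone is open, it follows that $x'\cdot\xi\le C-c|x'|$, locally uniformly in $\xi$. The maximum of $x'\cdot\xi$ is therefore attained, and by absolute convergence it equals $F_\infty(\xi)$.

Take $\xi$ generic, so that the maximizer $x'$ is unique. Then $F_\infty(\xi')=x'\cdot\xi'$ for $\xi'$ near $\xi$, and convexity yields
\begin{equation}
x'\cdot\xi'\le F_\infty(\xi')\qquad\text{for all }\xi'\in\mathbb R^n .
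\end{equation}
Let $\xi'$ be $\xi$ with entries $j$ and $j+1$ interchanged. By symmetry $F_\infty(\xi')=x'\cdot\xi$, whence $x'_j\le x'_{j+1}$. Taking for $\xi'$ the coordinate vectors and their negatives, and using (\ref{rec}), gives $0\le x'_j\le G'$. So every nonzero $f$ has a nonzero coefficient with exponent obeying (\ref{ordered}). The linear map from $f$ to these coefficients is injective, which proves the bound.

For the lower bound we separate the particles along a long thin cylinder, in the spirit of Tao and Thouless \cite{TT}. Set $m=0$ and $\gamma=b-1$, and look for $f=\Delta^\gamma g$. The exchange exponents of $g$ are $\alpha_c-\gamma\in(-1,1]$. With $x'_j=x_j-\gamma(j-1)$ and $G'=G-\gamma(N-1)$, the patterns on the left of (\ref{count}) become those with $0\le x'_1<\dots<x'_N\le G'$. They are finite in number, and we may assume $G'\ge0$.

Apply (\ref{horm}) on $U=\mathbb C\setminus\{0\}$ with
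\begin{equation}
\varphi=2\tau\Phi(u),\qquad u=\tau^{-1}\log|z|,\qquad
\Phi(u)=(G'+1+\epsilon)\log(1+e^u).
\end{equation}
Then $\partial\db\varphi=\Phi''(u)/(2\tau|z|^2)$. For each pattern define $u_1^*<\dots<u_N^*$ by $\Phi'(u_j^*)=x'_j+1$. If $v$ is its path, take the trial section
\begin{equation}
g=\beta(u-u^*)\,z^{x'}v .
\end{equation}
Here $\beta$ is a smooth bump, independent of $\tau$ and equal to $1$ near the origin. We choose it so narrow that $g$ is supported in $|z_1|<\dots<|z_N|$, and that different $x'$ give disjoint supports. Different paths with the same $x'$ are pointwise orthogonal. Thus both the norm and the right side of (\ref{horm}) are diagonal on the trial sections.

The measure $|z^{x'}|^2e^{-\sum\varphi}d^{2N}z$ is proportional to $\exp\{2\tau\sum_j[(x'_j+1)u_j-\Phi(u_j)]\}\,d^Nu$, which concentrates at $u^*$ as $\tau\to\infty$. The squared norm of $g$ is the integral of $\beta^2$ against this measure. The right side of (\ref{horm}) is the integral of $\sum_j(\partial_j\beta)^2/(2\tau\Phi''(u_j))$. The ratio of the latter to the former tends to zero, so $\Pi$ is injective on the trial space for large $\tau$.

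It remains to check that $\Delta^\gamma\Pi g$ obeys (\ref{growth}). Square integrability removes the singularities at $z_j=0$. At a collision it excludes the powers $\alpha_c-\gamma-2$ and below, since these are at most $-1$. Hence $\Delta^\gamma\Pi g$ is regular. At $z_j=\infty$ it allows in $\Pi g$ only powers smaller than $G'+\epsilon$, and therefore at most $G'$ if $\epsilon$ is small. The separate growth of $\Delta^\gamma\Pi g$ is then at most $G$, and (\ref{max}) completes the proof of (I).

We now turn to the statistical mechanics, assuming $b-a<1$ from here on. To consecutive edges $e=(\lambda\to\lambda')$ and $e'=(\lambda'\to\lambda'')$ assign the \emph{minimal spacing}
\begin{equation}
g_{ee'}\equiv h_\lambda-2h_{\lambda'}+h_{\lambda''}+\alpha \pmod 1,
\qquad a\le g_{ee'}<a+1 .
\label{spacing}
\end{equation}
By (I), the allowed values of $x_{j+1}-x_j$ are $g_{ee'}$ plus a nonnegative integer. Let $\Lambda(p)$ be the Perron--Frobenius eigenvalue of the irreducible matrix
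\begin{equation}
M_{ee'}(p)=e^{-p\,g_{ee'}},
\end{equation}
with zero entries for edges that are not consecutive. Note that $\Lambda(0)=d$. Let $\alpha_*$ be the smallest mean of $g_{ee'}$ along a closed path. We assume $\alpha_*>0$. This excludes bosons, and it is automatic if $a>0$. Let $q=e^{(\mu-\hbar\omega_c/2)/kT}$ be the fugacity.

\medskip\noindent
(II) \emph{The limit $p(q)=\lim_{G\to\infty}G^{-1}\log\sum_Nq^NW_N(G)$ exists, and is the unique positive solution of}
\begin{equation}
q\,\Lambda(p)=1-e^{-p}.
\label{main}
\end{equation}
\emph{The mean number of particles per flux quantum is}
\begin{equation}
\nu=\frac1{w+\bar\alpha(p)},\qquad w=\frac1{e^p-1},\qquad
\bar\alpha(p)=-\frac{d\log\Lambda}{dp}.
\label{distr}
\end{equation}

To see this, remove cycles from a path of $N$ steps until a bounded remainder is left. This shows that its spacings add up to at least $\alpha_*N-C$. Repeating an optimal cycle gives paths for which they add up to at most $\alpha_*N+C$. Consequently
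\begin{equation}
e^{-p\alpha_*}\le\Lambda(p)\le d\,e^{-p\alpha_*}.
\label{Lbound}
\end{equation}
So $r(p)=\Lambda(p)/(1-e^{-p})$ decreases from $\infty$ to $0$ with $r'<0$, and (\ref{main}) has a unique solution, analytic in $q$. Bounding the indicator of $x_{m+n}\le G$ by $e^{p(G-x_{m+n})}$ and summing over spacings gives
\begin{equation}
P_{n,m}(G)\le C\,d^m e^{pG}\,r(p)^n ,
\label{chernoff}
\end{equation}
with $C$ locally uniform in $p>0$. Using this with $m=0$ and any $p$ above the solution of (\ref{main}) gives the upper bound on the limit.

For the lower bound let $p$ solve (\ref{main}), and let $v$ be the positive right eigenvector of $M(p)$. Start from the edge $1\to X$ with $x_1=0$. Move from $e$ to $e'$ with spacing $g_{ee'}+l$, $l=0,1,\dots$, with probability $q\,e^{-p(g_{ee'}+l)}v_{e'}/v_e$. By (\ref{main}) these probabilities sum to one. In the stationary state $l$ has mean $w$, and $g_{ee'}$ has mean $\bar\alpha$ by first-order perturbation theory for $\Lambda$.

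The ergodic theorem now gives $x_N/N\to w+\bar\alpha=1/\nu$. For $N=\lfloor(1-\epsilon)\nu G\rfloor$, the event $(1-2\epsilon)G\le x_N\le G$ thus has probability tending to one. Each pattern has probability at most $Cq^Ne^{-px_N}$, so
\begin{equation}
q^NW_N(G)\ge c\,e^{(1-2\epsilon)pG}.
\label{lower}
\end{equation}
This proves (\ref{main}). Convexity in $\log q$ allows us to differentiate the limit, and $q\,dp/dq$ is given by (\ref{distr}).

For Abelian anyons $\Lambda=e^{-p\alpha}$, and (\ref{main}) becomes Wu's equation $w^\alpha(1+w)^{1-\alpha}=1/q$. In general $\nu\simeq d\,q$ at low density, so each particle carries the internal entropy $\log d$. By H\"older's inequality $\log\Lambda$ is convex. Together with (\ref{Lbound}), this shows that $\bar\alpha$ decreases to $\alpha_*$ as $q\to\infty$. The generalized exclusion principle is therefore
\begin{equation}
\nu<1/\alpha_*,\qquad \nu\to1/\alpha_*\quad(q\to\infty).
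\label{pauli}
\end{equation}
Under compression the gas selects the fusion paths that can be packed most tightly.

So far the higher Landau levels have been discarded. A spectral gap would not by itself justify this, since at any positive temperature an infinite system contains infinitely many excitations. Consider then the full Hamiltonian (\ref{H}) in a disk of area $2\pi G$ with hard walls, and put
\begin{equation}
\Xi=\sum_Nq^N\Tr e^{-sH},\qquad s=\hbar\omega_c/kT .
\end{equation}

\medskip\noindent
(III) \emph{Assume, in addition to $b-a<1$ and $\alpha_*>0$, that $b\le1$. For $q$ in a compact subset of $(0,\infty)$ and all sufficiently large $s$,}
\begin{equation}
p(q)\le\liminf_{G\to\infty}\frac{\log\Xi}{G}\le
\limsup_{G\to\infty}\frac{\log\Xi}{G}\le p(q)+Cs^{-1/6}.
\label{full}
\end{equation}
\emph{Every limit point of $\langle N\rangle/G$ is within $Cs^{-1/12}$ of (\ref{distr}).}
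\medskip

The constants depend only on the model and the range of $q$. For Abelian anyons, $b\le1$ is the screening regime of Ref.~\cite{DO}. The assertion about $\langle N\rangle$ follows from (\ref{full}) by convexity, using difference quotients in $\log q$ with step $s^{-1/12}$.

For the lower bound in (\ref{full}), take an LLL state with flux $G_1=G-G^{3/4}$ and $N\le CG$. Fix all coordinates but $z_j$. The function $\|f\|^2/|z_j|^{2G_1}$ is subharmonic for $z_j\ne0$ and bounded at infinity, so its circular mean is nonincreasing. Hence $t=|z_j|^2/2$ is stochastically smaller than a variable with density proportional to $t^{G_1}e^{-t}$. It exceeds $G-G^{3/4}/2$ with probability at most $e^{-c\sqrt G}$.

Cutting off each variable between this value and the wall produces a space of dimension $W_N(G_1)$ on which $H\le CNe^{-c\sqrt G}$. These functions belong to the form domain: they are bounded, so logarithmic cutoffs at the collisions cost arbitrarily little in (\ref{H}). The min--max principle and (\ref{lower}) give the first inequality in (\ref{full}).

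The upper bound requires control of crowded regions. If $n_\square$ is the number of particles in a cell of the unit lattice, we claim that
\begin{equation}
\sum_\square n_\square^2\le C(H+N).
\label{excl}
\end{equation}
We follow the scaling argument of Lundholm and Seiringer \cite{LS}; see \cite{LQ} for the non-Abelian setting. Let $E_n$ be the lowest Neumann energy of $n$ anyons in a unit square without field. Particles fixed outside the square only change the multiplicities of the charge sectors of $V_n$.

If $E_n=0$, the pointwise norms of a minimizing sequence converge to a nonzero constant, by the diamagnetic and Poincar\'e inequalities. A subsequence then converges locally to a nonzero parallel section. This is a braid-invariant vector, so $W_n(0)>0$. Since $\alpha_*>0$, (I) rules this out for all $n$ from some $n_0$ on.

Dividing the square into quarters gives $E_n\ge4\min_{n/4\le l\le n}E_l$. For $n\ge4n_0$ the minimum cannot occur at $l=n$, so $E_n/n\ge E_l/l$ for some $n_0\le l<n$. By induction, $E_n\ge c(n-n_0)$ for all $n$. Dividing into $j^2$ squares now gives $E_n\ge cj^2(n-n_0j^2)$, and optimizing $j$ gives $E_n\ge c'n^2-Cn$. In a unit cell the external field has a bounded vector potential, so it costs at most a factor $1/2$ and a term $Cn$. Summing over cells proves (\ref{excl}).

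Next we divide the gas into boxes. The usual overlapping partitions do not decouple anyons, because a particle assigned to one box can still wind around those of another \cite{AFS}. We instead mark the particles near the walls and later freeze them. The marking is done by a weight that can be absorbed into the magnetic field, so it costs almost no energy. Set
\begin{equation}
\delta=s^{-1/6},\qquad \ell=\lceil\log s\rceil,\qquad R=\lceil s^{2/5}\rceil .
\label{param}
\end{equation}
Cover the disk by the lattice squares $Q$ of side $R$ that meet it. Let $\Gamma$ be the part of their union within distance $2\ell$ of the grid lines.

Choose smooth functions $\vartheta$ and $\chi_0$ with values in $[0,1]$, whose derivatives of order $j=1,2$ are $O(\ell^{-j})$. Let $\vartheta=1$ within distance $\ell$ of the grid and $\vartheta=0$ beyond $3\ell/2$. Let $\chi_0=0$ near the grid and $\chi_0=1$ beyond distance $\ell$. Define
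\begin{equation}
\varphi_1=\vartheta^2\log s,\qquad \chi=\chi_0e^{-\varphi_1},\qquad
\eta=\sqrt{1-\chi^2}.
\end{equation}
The gradients of $\chi$ and $\eta$ are bounded uniformly in $s$. Where $\chi_0=1$, this holds because $e^{-u^2}$ and $(1-e^{-2u^2})^{1/2}$ are Lipschitz functions of $u=\vartheta\sqrt{\log s}$. Elsewhere $\chi=\chi_0/s$.

Let $J$ be the isometry that marks each particle with amplitude $\eta$ and leaves it unmarked with amplitude $\chi$. Write $m$ for the number of marked particles, which all lie in $\Gamma$, and $n_Q$ for the number of unmarked ones in $Q$. Let $\tilde H$ be the form (\ref{H}) for the unmarked particles, with $|z|^2/2$ replaced by $|z|^2/2+2\varphi_1$, both in the weight and in the relation between $\psi$ and $f$. In this representation an unmarked particle only multiplies $f$ by $\chi_0$. Since $e^{-\varphi_1}=1/s$ wherever $\nabla\chi_0\ne0$, and by the IMS localization formula,
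\begin{equation}
J^\dagger\tilde HJ\le2H+Cs^{-2}N,\qquad J^\dagger KJ\le K+CN .
\label{ims}
\end{equation}

On the marked system, with hard walls on the squares for unmarked particles and on $\Gamma$ for marked ones, consider
\begin{equation}
\mathcal K=\frac s4\tilde H+\delta K+\frac{\delta}{R^2}\sum_Qn_Q^2+Lm ,
\end{equation}
where the constant $L$ will be fixed below. We have $\sum n_Q^2/R^2\le\sum n_\square^2$ and $Lm\le\delta\sum n_\square^2+L^2|\Gamma|/\delta$. By (\ref{excl}) and (\ref{ims}), $J^\dagger\mathcal KJ\le sH+C\delta N+L^2|\Gamma|/\delta$ for large $s$, with $C$ independent of $L$. The min--max principle gives
\begin{equation}
\Xi\le e^{L^2|\Gamma|/\delta}\,\Tr\bigl(q_1^Ne^{-\mathcal K}\bigr),
\qquad q_1=q\,e^{C\delta}.
\label{marked}
\end{equation}

To freeze the marked particles, write $\mathcal K=A+B+Lm$, where $B$ is $\delta$ times their kinetic energy. The operator $A$ acts at fixed marked positions $Y$, and $B$ acts at fixed unmarked positions $Z$. At fixed particle numbers, the Golden--Thompson inequality \cite{Ruskai} therefore gives
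\begin{equation}
\Tr e^{-A-B}\le\int{\rm tr}\bigl[e^{-A_Y}(Z,Z)\,e^{-B_Z}(Y,Y)\bigr]dZ\,dY
\le\int k_m(Y)\,\Tr e^{-A_Y}\,dY .
\label{GT}
\end{equation}
The integrals run over unordered configurations, and $k_m$ is the diagonal of the heat kernel of $m$ free bosons at time $\delta$. The last step is the diamagnetic inequality for Hermitian bundles \cite{HSU}. The one-particle heat kernel restricted to a region $\Omega$ has norm at most $1$ and trace $|\Omega|/2\pi\delta$. The determinant formula for free bosons thus gives
\begin{equation}
\sum_m2^{-m}\int_{Y\subset\Omega}k_m(Y)\,dY\le e^{|\Omega|/\delta}.
\label{bose}
\end{equation}

At fixed $Y$ the squares decouple. Indeed, fuse all particles of each $Q$, marked or not, to a charge $c_Q$. Braids inside different squares act on different tensor factors, and the remaining multiplicity is at most $\prod_Qd_{c_Q}$. At the cost of a constant factor per square, it is thus enough to estimate
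\begin{equation}
\Xi_Q=\sum_nq_1^n\,e^{-\delta n^2/R^2}\,\Tr e^{-s\tilde H/4-\delta K}
\end{equation}
for $n$ moving anyons in one square containing $m_Q$ static ones.

For large $s$, the weight $|z|^2/2+2\varphi_1$ has $\partial\db$ at least $1/4$ on $Q$. Its flux through $Q$ is exactly $G_Q=R^2/2\pi$, because $\varphi_1$ is constant near $\partial Q$. Extend its Laplacian to a smooth, positive, rapidly decreasing function on the plane, with total flux $G_Q+1$. Let $\varphi$ be the logarithmic potential of this function, so that $\varphi=2(G_Q+1)\log|z|+O(1)$ at infinity. On $Q$ the two weights differ by a harmonic function, which is removed by a holomorphic one-body factor. Estimate (\ref{horm}) now says that $\tilde H\ge1/2$ on states orthogonal to the range of $\Pi$.

We can bound the rank of $\Pi$ by the counting argument. Because $b\le1$, square-integrable holomorphic sections have no negative powers at collisions of moving particles. At static particles their powers exceed $-1$, and at infinity their powers are smaller than $G_Q$. Multiplication by $\prod_{j,k}(z_j-y_k)$ makes them regular, with growth at most $G_Q+m_Q$. So the rank is at most $P_{n,m_Q}(G_Q+m_Q)$, wherever the static particles lie. By min--max,
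\begin{equation}
\Tr e^{-s\tilde H/4-\delta K}\le P_{n,m_Q}(G_Q+m_Q)+e^{-s/8}\,\Tr e^{-\delta K}.
\label{box}
\end{equation}

For the first term use (\ref{chernoff}) with $p_1=p(q_1e^\delta)=p(q)+O(\delta)$, for which $q_1r(p_1)=e^{-\delta}$. For the second, the diamagnetic inequality and (\ref{bose}) give $\Tr e^{-\delta K}\le d^{\,n+m_Q}2^ne^{R^2/\delta}$. Its contribution to $\Xi_Q$ is at most $d^{\,m_Q}e^{-s/8+CR^2/\delta}$. This is smaller than $d^{\,m_Q}$, since $R^2/\delta=O(s^{29/30})$. Hence
\begin{equation}
\Xi_Q\le C\delta^{-1}e^{p_1G_Q}\,(d\,e^{p_1})^{m_Q}.
\end{equation}

Finally, fix $L$ independently of $s$ so that $q_1d\,e^{p_1-L}\le1/2$, and sum over the marked particles with (\ref{bose}). As $G\to\infty$ there are $(1+o(1))G/G_Q$ squares, and $|\Gamma|\le CG\ell/R$. From (\ref{marked}) and (\ref{GT}) we obtain
\begin{equation}
\limsup_{G\to\infty}\frac{\log\Xi}{G}\le
p(q)+C\Bigl(\delta+\frac{\log(1/\delta)}{R^2}+\frac{\ell}{R\delta}\Bigr).
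\end{equation}
With (\ref{param}), this proves (III).

We close with three examples, writing $u=e^{-p}$. Ising anyons have $h_\sigma=1/16$, $h_\psi=1/2$ and $b=a+1/2$, where $a=\alpha-1/8$. The spacing (\ref{spacing}) is $a$ for $1\sigma1$ and $\psi\sigma\psi$, $a+1/2$ for $1\sigma\psi$ and $\psi\sigma1$, and $a+1/4$ for $\sigma1\sigma$ and $\sigma\psi\sigma$. Thus $\Lambda^2=u^{2a+1/4}(1+\sqrt u)$, and
\begin{equation}
(1-u)(1-\sqrt u)=q^2u^{2a+1/4},\qquad \alpha_*=a+\tfrac18 .
\end{equation}
Statement (III) applies for $0\le a\le1/2$. The value $a=0$ gives the braiding of Moore--Read quasiholes at half filling \cite{MR}. Schoutens obtained distributions of this type from edge conformal field theory \cite{Schoutens}. Here they follow from the Hamiltonian of a two-dimensional gas.

Fibonacci anyons have $h_\tau=2/5$ and $b=a+3/5$, where $a=\alpha+3/5$. The spacings exceed $a$ by $0$ for $1\tau\tau$ and $\tau\tau1$, by $1/5$ for $\tau1\tau$, by $2/5$ for $\tau\tau\tau$, and by $3/5$ for $1\tau1$. Hence $\Lambda=u^ay$, where $y$ is the largest root of
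\begin{equation}
y^3-u^{2/5}y^2-u^{4/5}y+u^{6/5}-u^{1/5}=0 .
\end{equation}
The densest path repeats $1\tau\tau$, so $\alpha_*=a+1/15$. Without an Abelian factor, $a=3/5$ and the LLL holds at most $3/2$ anyons per flux quantum. Statement (III) applies for $0\le a\le2/5$, which includes the braiding of the fermionic $\mathbb Z_3$ Read--Rezayi quasiholes \cite{RR} at $a=0$.

The method is not limited to two fusion channels. The vector anyon of $Sp(2r)_k$, with $r,k\ge2$ and $\alpha=0$, has three. With $\kappa=r+k+1$, its exchange exponents are $1/2\kappa$, $1-1/2\kappa$ and $1-(2r+1)/2\kappa$, so (I)--(III) all apply. A step in the fusion graph adds or removes one box of a Young diagram with at most $r$ rows and $k$ columns. It changes $h$ by $\pm(2c+2r+1)/4\kappa$, where $c$ is the column index of the box minus its row index.

These increments lie in $(-1/2,1/2)$. Around a closed path, the spacings therefore add up to the number of places where the increment fails to increase. A strictly increasing run removes boxes from distinct columns and then adds boxes in distinct columns, so it has at most $2k$ steps. Repeatedly filling and emptying the first row attains this length. The maximal filling is thus exactly $2k$, for every $r$.

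In summary, for $b-a<1$ the exclusion statistics of anyons in the LLL is fixed by their fusion rules, their spins and their Abelian phase. Wu's constant $\alpha$ is replaced by the second difference (\ref{spacing}) of the spin along a fusion path, and his functional equation by the eigenvalue equation (\ref{main}). Two cases remain open. For $b-a\ge1$ we have only the bounds (\ref{count}), and for $b>1$ we have not justified the LLL projection. The exponent in (\ref{full}) is presumably not optimal. Any application to real quantum Hall quasiparticles also assumes, as in the Abelian case, that their residual interactions can be neglected.

\end{document}
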